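# Mendelian randomization without parents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomization inference for Mendelian randomization (MR) has so far required genotyped families, although most MR studies use unrelated individuals. We show that the meioses of unobserved ancestors can serve as the basis for inference. Using identity by descent near an instrument, we construct a test that is valid in finite samples for every pedigree. The pedigree need not be known, and population structure and pleiotropy outside a window around the instrument are unrestricted. We then determine how much information the ancestral meioses contain. Suppose the window has length $w$ Morgans and its crossovers are exogenous for $g$ generations. No valid test on $n$ individuals can detect instrument–outcome effects of smaller order than $\{n\min(1,wg)\}^{-1/2}$, even if every ancestor is genotyped. In a Wright–Fisher population of size $N$, our test attains this rate up to a logarithmic factor whenever $g\ge\max(2,N/n)$ and $Nw$ grows at least as a power of $n$. Parent–offspring trios correspond to $g=1$, so in narrow windows a population sample can outperform every valid trio test of the same size. The results assume that identity by descent is observed without error.

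## 1. Introduction

### 1.1. Mendelian randomization in families and in populations

Mendelian randomization uses a genetic variant as an instrument for the effect of an exposure on an outcome. Its rationale is the random transmission of alleles from parent to child. Davey Smith and Ebrahim (2003) noted that this rationale holds only approximately when unrelated individuals are compared.

For families there is a rigorous theory. The transmission disequilibrium test (Spielman, McGinnis and Ewens, 1993) conditions on parental genotypes, and Rabinowitz and Laird (2000) extended it to known pedigrees with missing members. Bates et al. (2020) also conditioned on inheritance outside a genomic window, which removes the influence of linked variants. Tudball, Davey Smith and Zhao (2022) built on this to obtain an "almost exact" MR test from Haldane's (1919) model of meiosis. Later methods with guarantees against population structure also need genotyped close relatives (LaPierre et al., 2023; Guan et al., 2025).

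For unrelated individuals the guarantees are of a different kind. Principal components and mixed models rely on a model of population structure (Astle and Balding, 2009), and knockoffs rely on a model for the distribution of haplotypes (Sesia et al., 2021). Veller and Coop (2024) analyse the confounding that affects both types of study.

### 1.2. Towards a randomization basis for population studies

Tudball, Davey Smith and Zhao (2022) found a large difference in power between the two approaches. For a positive control their test gave p-values between 0.03 and 0.16, whereas a conventional analysis gave p-values below $10^{-10}$. They suggested that the conventional analysis draws on meioses from many generations, and asked how much of its power arises in this way.

This raises two problems. The first is whether ancestral meioses can support a valid test at all. The ancestors are not genotyped and the pedigree is unknown, so the randomization cannot be simulated. The second is how much power each generation can supply.

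It is well known that accumulated recombination improves the resolution of genetic mapping (Darvasi and Soller, 1995). Inferred genealogies have also been used in association testing (Minichiello and Durbin, 2006; Zhang et al., 2023). The statistic closest to ours is that of Sampson et al. (2014), who sum outcomes over the carriers of each founder chromosome; outside matched family designs it needs a separate correction for stratification. We know of no earlier test for unrelated individuals that takes its validity from ancestral crossovers and holds for every pedigree.

### 1.3. Our contributions

Our first contribution is such a test (Theorem 1). At each locus $x$ near the instrument, we find the ancestor from whom a haplotype inherited $x$ and record that ancestor's allele *at the instrument*. We then measure the association of this allele with the outcome as a function of $x$. Confounding and linked pleiotropy give a curve whose mean is almost a polynomial of low degree, whatever the pedigree. A causal effect gives a corner at the instrument. Interpolation separates the two.

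To calibrate the test we prove a Hoeffding inequality for inheritance on an arbitrary pedigree (Proposition 3). Its variance term depends only on the realized pattern of identity by descent, so it can be computed without the pedigree.

Our second contribution is the minimax rate (Theorems 2 and 3 and Corollary 2). Up to logarithmic factors, and in the regime stated in the abstract, the effective sample size is

$$n\min(1,wg).$$

Each generation contributes $nw$ until the total reaches $n$. Unrelated individuals suffice to attain this rate, and genotyping their entire pedigree would not improve it.

The extra power requires a stronger assumption than the trio design. Variants inside the window must not have affected reproduction, or acted on the outcome through ancestors, during those $g$ generations. Theorem 2 shows that a test which relies on fewer generations cannot have the same power.

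Throughout, $i$ indexes individuals, $h$ indexes sampled haplotypes and $x$ denotes a locus. The letters $c$ and $C$ denote positive constants that may change between lines.

## 2. Background

### 2.1. Causal inference preliminaries

For individuals $i=1,\dots,n$ we observe an instrument $Z_i\in\{0,1,2\}$, an exposure $D_i$ and an outcome $Y_i=Y_i(D_i)$. As in Tudball, Davey Smith and Zhao (2022), the potential outcomes satisfy

$$Y_i(d)=Y_i(0)+\beta d.$$

We test $H_0:\beta=\beta_0$ using the adjusted outcomes $Q_i=Y_i-\beta_0D_i$, which equal $Y_i(0)$ under $H_0$. Inverting the test gives a confidence set for $\beta$.

### 2.2. Genetic preliminaries

Generations are discrete and are numbered backwards from the sample, which is in generation 0. Let $\mathcal H$ be the set of $2n$ sampled haplotypes, and let $i(h)$ be the individual who carries $h$.

A haplotype $v$ in generation $s$ is formed from the two haplotypes $v^0,v^1$ of a parent in generation $s+1$. We also use $v$ to name this meiosis. At locus $x$, the haplotype $v$ is a copy of $v^{U_v(x)}$, where $U_v(x)\in\{0,1\}$ switches at each crossover. The *pedigree* is the collection of links $v\mapsto(v^0,v^1)$.

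Fix a window of $w$ Morgans centred on the instrument. Rescale genetic distance so that the window is $[-1,1]$ and the instrument is at 0. Let $k_v$ be the number of crossovers of meiosis $v$ in the window. In Haldane's model the meioses are independent, $U_v(-1)$ is a fair coin, and the crossovers form an independent homogeneous Poisson process with $\mathbb Ek_v=w$.

Fix a depth $g\ge1$. Haplotypes in generation $g$ are called *founders*, and meioses in generations $0,\dots,g-1$ are called *recent*. Following the indicators backwards from $h$ at locus $x$ gives its *lineage* $h=v_0,v_1,\dots,v_g$. Write

$$L_h(x)=v_g,\qquad K_h(x)=\sum_{s<g}k_{v_s}$$

for its founder and for the number of window crossovers along it. Founder $f$ has allele $a(f)\in\{0,1\}$ at the instrument. We ignore recent mutation there, so that

$$Z_i=\sum_{h:\,i(h)=i}a\{L_h(0)\}.$$

We use two notions of identity by descent.

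- Haplotypes $h$ and $h'$ are *identical by descent (IBD) at $x$* if $L_h(x)=L_{h'}(x)$.
- Follow a haplotype backwards for as long as its meioses have no crossover in the window. If these paths for $h$ and $h'$ first meet in generation $s$, then $h$ and $h'$ *share the window at age $s$*. This is the usual notion of an unrecombined IBD segment that covers the window.

## 3. Randomization inference in unrelated individuals

### 3.1. A causal model for ancestral meioses

Let $\mathcal G$ be a $\sigma$-field that determines the following:

- the pedigree and the sample;
- the founder alleles and all meioses that are not recent;
- $k_v$ and $U_v(-1)$ for every recent meiosis;
- the baseline outcomes $Y_1(0),\dots,Y_n(0)$.

It is natural to include all environments and all inheritance outside the window as well. The analyst does not observe $\mathcal G$.

**Assumption 1.** Given $\mathcal G$, the positions of the recent crossovers in the window are independent and uniform on $(-1,1)$.

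In a structural model with Haldane meioses, these positions are exogenous. Assumption 1 then holds if no variable generating $\mathcal G$ is causally downstream of them.

Thus the founder alleles may have any relationship to the pedigree and the environment. The baseline outcomes may depend in any way on the genomes outside the window, including those of ancestors, and so may mating and survival. The assumption fails if variants inside the window affect reproduction or participation, or affect the outcome other than through the individual's own exposure.

**Assumption 2.** For a known $u$, we have $\mathbb P\{K_h(x)\ge k\}\le u^k/k!$ for all $h$, $x$ and $k$.

If the meioses follow Haldane's model independently of the pedigree, then $K_h(x)$ is Poisson with mean $wg$, and Assumption 2 holds with $u=wg$.

**Assumption 3.** For each pair of sampled haplotypes, we observe where in the window they are IBD. We also observe whether they share the window and, if so, whether the age exceeds $g$. The instrument allele on each sampled haplotype is observed.

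Call $h$ *certified* if it shares the window with another sampled haplotype at an age greater than $g$. A certified haplotype is an unbroken copy of one founder across the window. Let $\mathcal A$ be the set of these founders, and define

$$\phi(f)=\{2a(f)-1\}\,1\{f\in\mathcal A\}.$$

The value $\phi\{L_h(x)\}$ is observed. If $h$ is IBD at $x$ with a certified haplotype, it is that haplotype's instrument allele, coded $\pm1$. Otherwise it is zero.

Sharing the window at age at most $g$ is an equivalence relation. It divides the uncertified haplotypes into *clusters* $B$. At each locus the members of a cluster have the same founder, denoted $L_B(x)$. Both $\phi$ and the clusters are determined by $\mathcal G$, because neither depends on the positions of crossovers.

Put $Q_B=\sum_{h\in B}Q_{i(h)}$. Our test is based on the observed curves

$$F(x)=\sum_BQ_B\,\phi\{L_B(x)\},\qquad V(x)=\sum_f\Big(\sum_{B:\,L_B(x)=f}|Q_B|\Big)^2. \tag{1}$$

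### 3.2. Conditions for identification

We compare $F(0)$ with its prediction from $2q$ control loci. For $j=1,\dots,q$, let

$$\theta_j=\frac{(2j-1)\pi}{4q},\qquad x_j=\sin\theta_j,\qquad \omega_j=\frac{(-1)^{j-1}\cot\theta_j}{2q}.$$

For a function $\mu$ on $[-1,1]$, define

$$\Delta\mu=\mu(0)-\sum_{j=1}^q\omega_j\{\mu(x_j)+\mu(-x_j)\},\qquad \Lambda=1+2\sum_{j=1}^q|\omega_j|.$$

This is the error at 0 of Chebyshev interpolation. The next lemma, proved in the Appendix, is a form of the classical fact that polynomials approximate a corner slowly (Bernstein, 1914).

**Lemma 1.**

1. $\Delta\mu=0$ for every polynomial $\mu$ of degree less than $2q$.
2. $\Lambda\le3+\log q$.
3. If $\mu(x)=-|x|$, then $\Delta\mu\ge1/(2q)$.
4. If $\mu'$ has Lipschitz constant $M$, then $|\Delta\mu|\le C\Lambda M/q^2$.

Write $\Delta\mu/\Lambda=\sum_x\nu_x\mu(x)$, where the sum runs over the $2q+1$ loci and $\sum_x|\nu_x|=1$. Define

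$$T=\sum_x\nu_xF(x),\qquad b=\max_B|Q_B|,\qquad \varepsilon=\frac{2n\,u^{2q}}{(2q)!}.$$

The first proposition plays the role of instrument exogeneity.

**Proposition 1.** Under Assumptions 1 and 2, if $Q$ is $\mathcal G$-measurable, then

$$|\mathbb E(T\mid\mathcal G)|\le b\,\Pi$$

for a random variable $\Pi\ge0$ with $\mathbb E\Pi\le\varepsilon$.

*Proof.* Given $\mathcal G$, the number of crossovers of $v$ to the left of $x$ is binomial with parameters $k_v$ and $(1+x)/2$. It is even with probability

$$\mathbb P\{U_v(x)=U_v(-1)\mid\mathcal G\}=\frac{1+(-x)^{k_v}}2.$$

Fix a path from $h$ to a founder. The conditional probability that it is the lineage at $x$ is a product of factors $\{1\pm(-x)^{k_v}\}/2$. This is a polynomial whose degree is at most the number of crossovers on the path.

Expand $\mathbb E[\phi\{L_h(x)\}\mid\mathcal G]$ as a sum over paths. By Lemma 1(1), paths with fewer than $2q$ crossovers contribute nothing after the weights $\nu_x$ are applied. Since $|\phi|\le1$, the bound holds with

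$$\Pi=\sum_x|\nu_x|\sum_{h\in\mathcal H}\mathbb P\{K_h(x)\ge2q\mid\mathcal G\}.$$

Assumption 2 gives $\mathbb E\Pi\le\varepsilon$. ∎

Few control loci are needed. For example, $n=500{,}000$, $u=1$ and $q=7$ give $\varepsilon<2\times10^{-5}$.

The second proposition plays the role of instrument relevance. Call $h$ *informative* if $L_h(0)\in\mathcal A$ and its lineage at 0 contains a recent meiosis $v$ with $k_v\ge1$ whose parent is heterozygous at the instrument. Let $I$ be the number of informative haplotypes.

Let $W_h$ be the total number of window crossovers in the recent meioses that can be reached from the two haplotypes of $i(h)$. Here we follow both parental haplotypes when $k_v\ge1$, and only the transmitted one when $k_v=0$. Write $F_Z$, $T_Z$ and so on for our statistics with $Q$ replaced by $Z$.

**Proposition 2.** Under Assumption 1, for every pedigree,

$$\Lambda\,\mathbb E(T_Z\mid\mathcal G)\ \ge\ \frac{\mathbb E(I\mid\mathcal G)}{8q}-\frac{C\Lambda}{q^2}\sum_{h\in\mathcal H}W_h^2.$$

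The proof is in the Appendix. As in the transmission disequilibrium test, the signal comes from heterozygous parents. Here they may belong to any of the last $g$ generations and need not be identified.

### 3.3. Hypothesis testing

The terms of $F(x)$ are dependent through the unknown pedigree. The following inequality shows that it is enough to account for the lineages that actually merged.

**Proposition 3.** Under Assumption 1, if $Q$ is $\mathcal G$-measurable, then for every $x$ and every real $\lambda$,

$$\mathbb E\Big(\exp\Big[\lambda\{F(x)-\mathbb E(F(x)\mid\mathcal G)\}-\frac{\lambda^2}2V(x)\Big]\,\Big|\,\mathcal G\Big)\le1.$$

When lineages cannot meet, this reduces to the lemma of Hoeffding (1963). It is related in spirit to the negative dependence of coalescing random walks (Arratia, 1981; van den Berg and Kesten, 2000), although the proof does not use those results.

*Proof.* Condition on $\mathcal G$ throughout, so that the recent indicators $U_v(x)$ are independent. For a haplotype $v$ in generation at most $g$, let $L_v(x)$ be its founder, and put

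$$\psi_v(t)=\log\mathbb E\,e^{t\phi\{L_v(x)\}},\qquad \Psi_v(t,r)=\psi_v(t)-r^2/2.$$

The second derivative $\psi_v''$ is the variance of a variable in $[-1,1]$ under a tilted law, so $0\le\psi_v''\le1$. Since $\psi_v(0)=0$,

$$\psi_v(t+t')-\psi_v(t)-\psi_v(t')\le|t|\,|t'|.$$

Hence, whenever $|t|\le r$ and $|t'|\le r'$,

$$\Psi_v(t+t',r+r')\le\Psi_v(t,r)+\Psi_v(t',r'). \tag{2}$$

For a recent meiosis $v$, let $v^*=v^{U_v(x)}$. Because $U_v(x)$ is independent of the older indicators,

$$\mathbb E\exp\Psi_{v^*}(t,r)=\exp\Psi_v(t,r). \tag{3}$$

Represent each cluster by one of its members. Let $t_v$ and $r_v$ be the sums of $\lambda Q_B$ and $|\lambda Q_B|$ over the representatives whose lineages pass through $v$. Define

$$M_s=\prod_{v\text{ in generation }s}\exp\Psi_v(t_v,r_v).$$

By (2),

$$M_{s+1}\le\prod_{v\text{ in generation }s}\exp\Psi_{v^*}(t_v,r_v).$$

Given the indicators in generations $0,\dots,s-1$, the factors on the right are independent. By (3) their product has mean $M_s$. Therefore $\mathbb EM_g\le M_0$.

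At a founder, $\psi_f(t)=t\phi(f)$, so $M_g=\exp\{\lambda F(x)-\lambda^2V(x)/2\}$. Finally, $\psi_v(t)\le t\psi_v'(0)+t^2/2$ gives $M_0\le\exp\{\lambda\,\mathbb EF(x)\}$. ∎

Let $V=\sum_x|\nu_x|V(x)$ and $\rho=\sum_BQ_B^2$. Our p-value is

$$P=\min\left[1,\ \varepsilon+\sqrt{1+\frac V\rho}\,\exp\left\{-\frac{(|T|-b)_+^2}{2(\rho+V)}\right\}\right], \tag{4}$$

with $P=1$ if $\rho=0$. Given the clusters and IBD classes, it takes $O(nq)$ operations to compute.

**Theorem 1.** Under Assumptions 1–3, $P$ is a function of the observed data. If $Q$ is $\mathcal G$-measurable, and in particular under $H_0$, then

$$\mathbb P(P\le\alpha)\le\alpha\qquad\text{for all }\alpha\in(0,1).$$

This holds for every sample size, pedigree, set of founder alleles and instrument strength.

*Proof.* The first statement was shown in Section 3.1. Put $T^\circ=T-\mathbb E(T\mid\mathcal G)$. The quantity $\lambda T^\circ-\lambda^2V/2$ is a convex combination, with weights $|\nu_x|$, of the exponents in Proposition 3 with parameters $\lambda\operatorname{sign}(\nu_x)$. By convexity,

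$$\mathbb E\{\exp(\lambda T^\circ-\lambda^2V/2)\mid\mathcal G\}\le1.$$

We now use the method of mixtures (de la Peña, Klass and Lai, 2004). The variable $\rho$ is $\mathcal G$-measurable. On $\{\rho>0\}$, integrating over $\lambda\sim N(0,1/\rho)$ gives $\mathbb E(1/P^\circ\mid\mathcal G)\le1$, where

$$P^\circ=\sqrt{1+V/\rho}\,\exp\left\{-\frac{(T^\circ)^2}{2(\rho+V)}\right\}.$$

If $\Pi\le1$, Proposition 1 gives $|T^\circ|\ge(|T|-b)_+$. So $P\le\alpha$ implies that $\Pi>1$ or $P^\circ\le\alpha-\varepsilon$. For $\alpha>\varepsilon$, Markov's inequality bounds the probabilities of these events by $\varepsilon$ and $\alpha-\varepsilon$. For $\alpha\le\varepsilon$, the event $P\le\alpha$ is impossible. ∎

The theorem allows $Q$ to be centred, ranked or residualized on $\mathcal G$-measurable covariates before the test is applied.

### 3.4. Multiple instruments

Instruments in disjoint windows can be pooled, even when they lie on the same chromosome.

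**Corollary 1.** Consider disjoint windows indexed by $l$. Suppose Assumptions 1–3 hold for each with a common $\mathcal G$, and crossover positions in different windows are independent given $\mathcal G$. For fixed weights $\gamma_l$, Theorem 1 holds with

$$T=\sum_l\gamma_lT_l,\quad V=\sum_l\gamma_l^2V_l,\quad \rho=\sum_l\gamma_l^2\rho_l,\quad b=\max_l|\gamma_l|b_l,\quad \varepsilon=\sum_l\varepsilon_l.$$

*Proof.* The exponential inequalities multiply by conditional independence, and Proposition 1 holds with $\Pi=\sum_l\Pi_l$. The rest of the proof is unchanged. ∎

## 4. Power

Suppose the exposure is $D_i=\gamma Z_i+\xi_i$. Then

$$Q_i=\delta Z_i+e_i, \tag{5}$$

where $\delta=\gamma(\beta-\beta_0)$ and $e_i=Y_i(0)+(\beta-\beta_0)\xi_i$. We ask how small a value of $\delta$ can be detected.

In this section the meioses follow Haldane's model independently of the pedigree, and $u=wg$. Call a test *$(w,g)$-valid* if it has level $\alpha$ in every such model that satisfies $H_0$ and Assumption 1. The test based on (4) is $(w,g)$-valid. A trio test that conditions on the parental haplotypes and on inheritance outside the window relies only on the last meiosis, which is the case $g=1$.

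### 4.1. A limit for all valid tests

**Theorem 2.** Take any distribution for the pedigree and founder alleles. Let $D_i=Z_i$, and let the $e_i$ in (5) be independent standard normal variables, independent of all genetic variables. Every $(w,g)$-valid test has power at most

$$\alpha+|\delta|\sqrt{n\min(1,wg)}.$$

This holds even if the test uses the whole pedigree and the genomes of all its members.

*Proof.* Let $\tilde Z_i=\sum_{h:\,i(h)=i}a\{L_h(-1)\}$. Consider the model with the same genetic variables and exposure, but with $\beta=\beta_0$ and $Y_i(0)=\delta\tilde Z_i+e_i$. It describes a direct effect of the haplotype inherited at the edge of the window, and it satisfies Assumption 1.

The founders $L_h(-1)$ and $L_h(0)$ differ only if the lineage at $-1$ has a crossover in $(-1,0)$. Hence $\mathbb E(Z_i-\tilde Z_i)^2\le4\min(1,wg)$. The Kullback–Leibler divergence between the two models is therefore

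$$\frac{\delta^2}2\sum_i\mathbb E(Z_i-\tilde Z_i)^2\le2n\delta^2\min(1,wg).$$

Pinsker's inequality completes the proof. ∎

For $g=1$ this quantifies the familiar point that only recombinant offspring can localize an effect. At the average human recombination rate, the 500 kilobase windows of Tudball, Davey Smith and Zhao (2022) have $w\approx0.005$. Their 6,222 maternal meioses would then contain about 30 crossovers per window, which helps to explain the low power they observed.

### 4.2. Attaining the limit in a Wright–Fisher population

Let each generation have $N$ individuals. Each haplotype chooses its parent independently and uniformly from the preceding generation. The sample consists of $n\le N$ individuals chosen independently of the genetic variables.

We assume that the instrument alleles in generation $2g$ are independent of all later parent choices and meioses, and are passed on without mutation. Their frequency in that generation lies in $[p_0,1-p_0]$ for a fixed $p_0>0$.

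We consider two models for the errors in (5).

- **(E1)** The $e_i$ are independent of one another and of the genetic variables, with mean zero and variance at most one.
- **(E2)** The ratio $ng/N$ is bounded, and the $e_i$ are any variables in $[-1,1]$ that are measurable with respect to a $\sigma$-field $\mathcal G$ satisfying Assumption 1.

Model (E2) permits confounding and linked pleiotropy that are much larger than the causal signal.

**Theorem 3.** Fix $\alpha,\eta\in(0,1)$. Let $n\to\infty$, with $N$, $g$ and $w$ varying so that

$$g\ge\max(2,N/n),\qquad wg\le1,\qquad Nw\ge n^\eta. \tag{6}$$

Take $q=\lceil\log n\rceil$. Under (E1) or (E2), if

$$|\delta|\ge\frac{(\log n)^3}{\sqrt{nwg}},$$

then $\mathbb P(P\le\alpha)\to1$.

The proof is in the Appendix. The first condition in (6) gives a sampled haplotype a non-vanishing chance of being IBD with another at a given locus. It allows the sampling fraction $n/N$ to tend to zero. The last condition says that the population as a whole produces many crossovers in the window in each generation.

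**Corollary 2.** In this population, suppose $g\ge\max(2,N/n)$ and $Nw\ge n^\eta$, and let the exposure and errors be as in Theorem 2. Put

$$\delta_n=\{n\min(1,wg)\}^{-1/2}.$$

1. If $\delta=o(\delta_n)$, every $(w,g)$-valid test has power at most $\alpha+o(1)$, even with a fully genotyped pedigree.
2. If $|\delta|\ge2(\log n)^3\delta_n$, a $(w,g)$-valid test that uses only the sample's alleles, phenotypes and IBD information has power tending to one.

*Proof.* Part 1 is Theorem 2, and part 2 is Theorem 3 when $wg\le1$. If $wg>1$, apply our test with depth and window

$$g'=\max(2,\lceil N/n\rceil,\lfloor1/w\rfloor),\qquad w'=\min(w,1/g').$$

Then $g'\le g$, $1/2\le w'g'\le1$ and $Nw'\ge\min(Nw,n/2)$. Assumption 1 holds for $(w',g')$ once the positions of the excluded crossovers are added to $\mathcal G$. Theorems 1 and 3 now apply. ∎

For example, let $N\asymp n^{3/2}$ and $w\asymp n^{-1/2}$. No $(w,1)$-valid test on $n$ trios can detect effects of smaller order than $n^{-1/4}$. A sample of $n$ unrelated individuals, relying on about $\sqrt n$ generations, detects effects of order $n^{-1/2}(\log n)^3$.

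## 5. Discussion

Population MR can be given a randomization basis. The randomized quantities are the positions of ancestral crossovers, and neither the pedigree nor a model of population structure is needed to use them. Corollary 2 answers the question of Tudball, Davey Smith and Zhao (2022) at the level of rates. For inference protected against linked pleiotropy, relying on $g$ generations multiplies the effective sample size by about $\min(g,1/w)$.

The analysis also shows what this gain requires. A trio study tolerates selection, assortative mating and dynastic effects that act through the instrument in earlier generations. Our test does not. Assumption 1 is therefore more credible for a molecular exposure with little effect on reproduction than for a social trait. Because Theorem 1 holds at every depth, an analyst can report results for several values of $g$ and show how many generations a conclusion depends on.

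Three further limitations remain.

First, Assumption 3 is an idealization. IBD segments and their ages are estimated in practice, and some crossovers leave no trace in sequence data. We also assume a known genetic map whose shape within the window is the same for all meioses. We have not analysed errors in these inputs.

Second, the test is conservative. Interpolation and the exponential bound both lose appreciable factors, and we report no simulations or data analysis. We prove optimality of the rate up to logarithms, and do not claim an advantage over family designs at current sample sizes.

Third, Theorems 1 and 2 hold for $g<N/n$, but we have not found the best rate attainable from unrelated individuals in that range. The sharp power of the logarithm is also open.

## Appendix: Technical proofs

### Lemma 1

*Proof.* The points $\pm x_j$ are the zeros of the polynomial $p(x)=\cos(2q\arcsin x)$, which has degree $2q$. We have $p(0)=1$ and $p'(x_j)=-2q(-1)^{j-1}/\cos\theta_j$. The Lagrange weight of $x_j$ at 0 is thus $p(0)/\{-x_jp'(x_j)\}=\omega_j$, and the same holds for $-x_j$. This proves part 1.

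Since $\cot\theta\le1/\theta$,

$$\Lambda\le1+\frac4\pi\sum_{j=1}^q\frac1{2j-1}\le3+\log q,$$

which is part 2.

For part 3,

$$\Delta(-|x|)=\frac1q\sum_{j=1}^q(-1)^{j-1}\cos\theta_j=\frac1{2q\cos\theta_1}.$$

The last equality follows by multiplying the sum by $2\cos\theta_1$, after which it telescopes to $1+(-1)^{q-1}\cos(\pi/2)=1$.

Jackson's theorem states that if $\mu'$ has Lipschitz constant $M$ on $[-1,1]$, then for each $d\ge1$ some polynomial of degree at most $d$ is uniformly within $CM/d^2$ of $\mu$ (DeVore and Lorentz, 1993, Chapter 7). Take $d=2q-1$ and use part 1 to obtain part 4. ∎

### Proposition 2

*Proof.* Condition on $\mathcal G$, and put

$$X_h(x)=Z_{i(h)}\,\phi\{L_h(x)\},\qquad \mu_h(x)=\mathbb EX_h(x).$$

For a certified haplotype, $X_h$ is constant in $x$. Hence $\Lambda\,\mathbb ET_Z=\sum_{h\in\mathcal H}\Delta\mu_h$.

Fix $h$ and number the $W_h$ reachable crossovers. Let $\sigma_l(x)=1$ if crossover $l$ lies to the left of $x$, and let $\sigma_l(x)=0$ otherwise. There are functions $z$ and $y$ on $\{0,1\}^{W_h}$, not depending on $x$, such that

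$$Z_{i(h)}=z\{\sigma(0)\},\qquad \phi\{L_h(x)\}=y\{\sigma(x)\}.$$

The points 0 and $x$ divide the window into three cells, with probabilities $1/2$, $|x|/2$ and $(1-|x|)/2$. On each side of 0, $X_h(x)$ is a fixed function, bounded by 2, of the cells occupied by the crossovers. Differentiating the product measure shows that $\mu_h$ is a polynomial on each of $[-1,0]$ and $[0,1]$, with $|\mu_h''|\le2W_h^2$.

Let $\sigma=\sigma(0)$, which is uniform on $\{0,1\}^{W_h}$. Let $\sigma^{l,0}$ and $\sigma^{l,1}$ be $\sigma$ with coordinate $l$ set to 0 and 1, and write $\nabla_ly=y(\sigma^{l,1})-y(\sigma^{l,0})$. The same differentiation gives

$$\mu_h'(0+)=\frac12\sum_l\mathbb E\{z(\sigma^{l,0})\nabla_ly\},\qquad \mu_h'(0-)=\frac12\sum_l\mathbb E\{z(\sigma^{l,1})\nabla_ly\}.$$

The size of the corner is therefore

$$J_h=\frac{\mu_h'(0-)-\mu_h'(0+)}2=\frac14\sum_l\mathbb E(\nabla_lz\,\nabla_ly).$$

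Suppose crossover $l$ belongs to meiosis $v$. If the lineage of $h$ at 0 avoids $v$, then $\nabla_ly=0$. Otherwise, changing $\sigma_l$ moves the founder of $h$ between $f=L_{v^0}(0)$ and $f'=L_{v^1}(0)$. Let $m\in\{1,2\}$ be the number of haplotypes of $i(h)$ whose lineages at 0 pass through $v$. Then

$$\begin{aligned}\nabla_lz\,\nabla_ly&=m\{a(f)-a(f')\}\{\phi(f)-\phi(f')\}\\&=m\,1\{a(f)\ne a(f')\}\,\big(1\{f\in\mathcal A\}+1\{f'\in\mathcal A\}\big).\end{aligned}$$

Every such term is nonnegative, and one of them is at least 1 when $h$ is informative. Thus $J_h\ge\mathbb P(h\text{ is informative})/4$.

The function $\mu_h(x)+J_h|x|$ has a derivative with Lipschitz constant $2W_h^2$. Parts 3 and 4 of Lemma 1 give

$$\Delta\mu_h\ge\frac{J_h}{2q}-\frac{C\Lambda W_h^2}{q^2}.$$

Summing over $h$ proves the proposition. ∎

### Theorem 3

Write $\kappa=ng/N$. The conditions in (6) imply

$$\kappa\ge1,\qquad g\le1/w\le N,\qquad \min(nu,\ N/g)\ge Nw\ge n^\eta.$$

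Constants may depend on $p_0$ and, under (E2), on the bound for $\kappa$.

We repeatedly use one property of the Wright–Fisher model. At a fixed locus, each haplotype copies a uniformly chosen one of the $2N$ haplotypes in the preceding generation. These choices are independent of one another and of the counts $k_v$, which are independent Poisson variables with mean $w$.

The proof rests on three lemmas. The first bounds the variance term, the second counts informative haplotypes, and the third bounds the signal from below.

**Lemma 2.** $V_e=O_p(nu\log^2n)$ and $V_Z=O_p\{(nu)^2\log n/(Nw)\}$.

*Proof.* Fix a locus $x$. Let $A_s$ be the number of distinct ancestors of the sample at $x$ in generation $s$.

*Step 1: the number of ancestors.* Put $y_s=(A_s-1)/(2N-1)$. The formula for the expected number of occupied cells gives

$$\mathbb E(y_{s+1}\mid y_s)=1-\Big(1-\frac1{2N}\Big)^{A_s-1}\le1-e^{-y_s}\le\frac{2y_s}{2+y_s}.$$

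The last function is concave and increasing. Jensen's inequality and induction give

$$\mathbb E(A_{s+t}-1\mid A_s)\le4N/t\qquad(t\ge1). \tag{7}$$

Now trace $m_0=\lfloor N/g\rfloor\le n$ lineages one at a time. Given the earlier lineages, each avoids them through generation $g$ with probability at least $1-gm_0/(2N)\ge1/2$. So the event

$$E_x=\{A_g\ge N/(8g)\}$$

fails with probability at most $e^{-m_0/8}$. With probability tending to one, it holds at all $2q+1$ loci.

*Step 2: the chance of being uncertified.* Let $\mathcal T$ be the genealogy at $x$ through generation $g$. Let $\tau_h>g$ be the first generation in which the founder of $h$ merges with the lineage of another of the $A_g$ founders. At most $A_{g+t}$ founders are still unmerged in generation $g+t$. By symmetry and (7),

$$\mathbb P(\tau_h>g+t\mid\mathcal T)\le(1+4N/t)/A_g.$$

On $E_x$, using $1/w\le N$ and $u\ge1/n$, we obtain

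$$\mathbb E\{\min(\tau_h,1/w)\mid\mathcal T\}\le2g+\frac{8g}N\sum_{g\le t\le1/w}\Big(1+\frac{4N}t\Big)\le Cg\log n.$$

Consequently, on $E_x$,

$$\mathbb E\{\min(1,2w\tau_h)\mid\mathcal T\}\le Cu\log n. \tag{8}$$

Using the genealogy at $x$ alone, choose a sampled haplotype whose lineage first meets that of $h$ in generation $\tau_h$. Let $R_h'$ count the window crossovers in the $2\tau_h$ meioses that join them. If $R_h'=0$, then $h$ is certified.

*Step 3: the number of clusters.* Let $m_h$ be the size of the IBD class of $h$ at $x$. Let $\ell_h$ be the number of recent meioses on the lineages of this class. Two lineages merge within $g$ generations with probability at most $g/(2N)$. Hence $\mathbb Em_h\le1+\kappa$, and by (7),

$$\mathbb E\ell_h\le g+\frac g{2N}\Big\{2n+\sum_{s=1}^{g}\min(2n,4N/s)\Big\}\le Cg\log n. \tag{9}$$

Let $R_h$ count the window crossovers in these $\ell_h$ meioses. Deleting the meioses that have a crossover cuts the tree of the class into at most $1+R_h$ pieces. Sampled haplotypes in the same piece share the window at age at most $g$. So the class contains at most $1+R_h$ clusters.

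Given the full genealogy at $x$, the counts $R_h$ and $R_h'$ are Poisson with means $w\ell_h$ and $2w\tau_h$. Their covariance is at most $2w\tau_h$. Bounding $1\{R_h'\ge1\}$ by either 1 or $R_h'$, we see that the conditional mean of $(1+R_h)1\{R_h'\ge1\}$ is at most

$$(2+w\ell_h)\min(1,2w\tau_h). \tag{10}$$

*Step 4: the variance terms.* Under (E1), $e_B^2$ has conditional mean at most $2|B|$ given the genetic variables. Apply the Cauchy–Schwarz inequality within each IBD class in (1). By (8)–(10),

$$\mathbb E\{V_e(x)1_{E_x}\}\le2\sum_h\mathbb E\big[(1+R_h)1\{R_h'\ge1\}1_{E_x}\big]\le Cnu\log^2n.$$

For any $Q$ with $|Q_i|\le2$, we have $V(x)\le4\sum_hm_h1\{h\text{ is uncertified}\}$. By (8),

$$\mathbb E\{V(x)1_{E_x}\}\le Cnu\kappa\log n.$$

This covers $V_e$ under (E2). It also covers $V_Z$, because $nu\kappa=(nu)^2/(Nw)$. Average over $x$ with weights $|\nu_x|$ and apply Markov's inequality. ∎

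**Lemma 3.** There is $c>0$ such that $\mathbb P(I\ge cnu)\to1$.

*Proof.* Condition on the alleles in generation $2g$, and put $m=\lfloor N/(16g)\rfloor$. We trace at most $4m$ lineages at locus 0 back to generation $2g$, one at a time, and reveal their crossover counts.

Call an ancestor *visited* if an earlier lineage passes through either of its haplotypes. Each new uniform choice enters a visited individual with probability at most $4m/N\le1/(4g)$. A new lineage therefore avoids visited individuals for up to $2g$ steps with probability at least $1/2$.

The success probabilities below are conditional on everything revealed earlier. The number of successes in each stage thus dominates a binomial variable, provided the previous stages have the stated number of successes.

*Stage 1.* Trace $m$ sampled haplotypes. A success is a lineage that avoids visited individuals and has no window crossover through generation $2g$. This has probability at least $e^{-2}/2$. With probability tending to one there are at least $c_1m$ successes, and their lineages are disjoint.

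*Stage 2.* Trace $m$ further sampled haplotypes. A success is a lineage that has no window crossover and avoids visited individuals until it lands on a successful Stage 1 lineage, in some generation $s\in(g,2g]$. Summing over $s$, the probability is at least

$$g\cdot\frac{e^{-2}}2\cdot\frac{c_1m}{2N}\ge c.$$

With probability tending to one there are at least $c_2m$ successes. These haplotypes are certified, and their lineages are disjoint through generation $g$.

*Stage 3.* Trace $m$ further sampled haplotypes. For a lineage $v_0,v_1,\dots$, consider the following events, where $0\le r<\lfloor g/2\rfloor<s\le g$.

1. Its first meiosis with a window crossover is $v_r$.
2. It avoids visited individuals in generations $1,\dots,s-1$, and lands on a successful Stage 2 lineage in generation $s$.
3. The other haplotype of the individual carrying $v_{r+1}$ has the opposite instrument allele to $v_{r+1}$.

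Events 1 and 2 together have probability at least $cwm/N$. When they occur, the other haplotype in event 3 has not been traced, and we trace it. It avoids visited individuals in generations $r+2,\dots,2g-1$ with probability at least $1/2$. It then copies the opposite allele in generation $2g$ with probability at least $p_0$.

The three events together imply that the sampled haplotype is informative. There are at least $g^2/5$ pairs $(r,s)$, and the corresponding events are disjoint. The success probability is therefore at least $cg^2wm/N\ge c'u$. Since $mu\asymp Nw\to\infty$, at least $c_3mu$ of the Stage 3 haplotypes are informative with probability tending to one.

*Extension to the whole sample.* The indicators of being informative are exchangeable over $\mathcal H$. Given $I$, the number of informative Stage 3 haplotypes is thus hypergeometric, with mean $mI/(2n)$ and variance at most its mean. If $I\le c_3nu$, Chebyshev's inequality bounds the chance that this number reaches $c_3mu$ by $2/(c_3mu)$, which tends to zero. Hence $\mathbb P(I\le c_3nu)\to0$. ∎

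**Lemma 4.** There is $c>0$ such that $\mathbb P\{T_Z\ge cnu/(q\Lambda)\}\to1$.

*Proof.* We first bound the conditional mean. In the definition of $W_h$, a reachable haplotype $v$ has at most $1+k_v$ reachable parental haplotypes. So $W_h$ is stochastically dominated by $G_g-2$, where $G$ is a Galton–Watson process with $G_0=2$ and offspring distribution $1+\mathrm{Poisson}(w)$. With $\zeta=1+w$, the usual moment formulas give

$$\mathbb EW_h^2\le2\zeta^{g-1}(\zeta^g-1)+4(\zeta^g-1)^2\le Cu.$$

By Lemma 3, $\mathbb E(I\mid\mathcal G)\ge cnu$ with probability tending to one. Since $\Lambda/q\to0$, Proposition 2 gives

$$\mathbb E(T_Z\mid\mathcal G)\ge\frac{cnu}{q\Lambda}\quad\text{with probability tending to one}. \tag{11}$$

We next bound the fluctuation. Let $\mathcal R=\{h:K_h(-1)\ge1\}$, which is determined by $\mathcal G$. A lineage with no crossover is the same at every locus, so $\mathcal R$ could equally be defined at any $x$. For $h\notin\mathcal R$, the function $X_h(x)=Z_{i(h)}\phi\{L_h(x)\}$ is constant. Therefore

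$$T_Z=\sum_x\nu_x\sum_{h\in\mathcal R}X_h(x).$$

Fix $x$. The value $X_h(x)$ is determined by tracing three lineages: that of $h$ at $x$, and those of both haplotypes of $i(h)$ at 0. Let $S_h$ be the set of recent meioses encountered.

Given $\mathcal G$, replace the crossover positions in $S_h$ by independent copies and recompute $X_{h'}(x)$. The new value has the same conditional law as $X_{h'}(x)$ and is conditionally independent of $X_h(x)$. It equals $X_{h'}(x)$ unless $S_h$ meets $S_{h'}$. Thus

$$|\operatorname{Cov}\{X_h(x),X_{h'}(x)\mid\mathcal G\}|\le C\,\mathbb P(S_h\cap S_{h'}\ne\emptyset\mid\mathcal G).$$

Now remove the conditioning. The meioses in $S_h$ determine whether $h\in\mathcal R$, an event of probability at most $u$. Given these meioses, and if $i(h')\ne i(h)$, each of the three lineages for $h'$ meets $S_h$ with probability at most $3g/(2N)$. It follows that

$$\mathbb E\operatorname{Var}\Big\{\sum_{h\in\mathcal R}X_h(x)\,\Big|\,\mathcal G\Big\}\le C\Big(nu+\frac{n^2ug}N\Big)\le\frac{C(nu)^2}{Nw}.$$

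Since $\sum_x|\nu_x|=1$, Minkowski's inequality gives $T_Z-\mathbb E(T_Z\mid\mathcal G)=O_p(nu/\sqrt{Nw})$. This is negligible compared with (11). ∎

*Proof of Theorem 3.* For any $Q$ we have $b^2\le\rho\le V\le2n\rho$. Also $\varepsilon\le2n/(2q)!=o(1/n)$. By (4), there is therefore a constant $C_0$ such that, for large $n$,

$$|T|>C_0\sqrt{V\log n}\quad\Longrightarrow\quad P\le1/n. \tag{12}$$

Under either error model we may take $e$ to be $\mathcal G$-measurable. Theorem 1 and (12), applied to $e$, show that $|T_e|\le C_0\sqrt{V_e\log n}$ with probability at least $1-1/n$.

The statistic $T$ is linear in $Q$, and $\sqrt V$ is a seminorm in $Q$. On this event, with $Q=\delta Z+e$,

$$|T|-C_0\sqrt{V\log n}\ \ge\ |\delta|\Big(T_Z-C_0\sqrt{V_Z\log n}\Big)-2C_0\sqrt{V_e\log n}.$$

By Lemmas 1, 2 and 4, the first term on the right is, with probability tending to one, at least

$$\frac{c\,|\delta|\,nu}{\log n\,\log\log n}\ \ge\ \frac{c\sqrt{nu}\,\log^2n}{\log\log n}.$$

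By Lemma 2, the second term is $O_p(\sqrt{nu}\,\log^{3/2}n)$. The right side is thus positive with probability tending to one, and (12) completes the proof. ∎
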